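# Scanning electron microscopy determines the many-body state of a cold gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron microscope records where and when atoms leave a quantum gas. We prove that the statistics of these records fix the entire many-body density matrix, with the interactions left on, for any beam width and any nonzero detection efficiency. In one dimension the weak-probe temporal correlation functions suffice, for every confining potential and every contact coupling. With a pulsed beam the result extends to two dimensions and to tilted three-dimensional harmonic traps, and the interactions need not be known. We also derive an exact recoil formula for the first-order coherence and a closed expression for the temporal antibunching of the Tonks–Girardeau gas.

## 1. Introduction

What a microscope can reveal depends on more than its resolution. Even a perfect image of a quantum gas samples only the diagonal of the density matrix, whereas currents, phase coherence and momentum distributions reside in the off-diagonal elements.

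Scanning electron microscopy (SEM) of cold atoms, reviewed by Santra and Ott [1], adds time resolution to such images. A focused electron beam removes single atoms, 10–20% of which are registered as ions, while the remaining gas evolves. The technique has delivered high resolution density profiles [2], temporal correlation functions [3, 4] and controlled local dissipation [5]. How much of the quantum state is encoded in the ion signal is not addressed in [1].

Here we show that, within the loss model of [1], all of it is. Section 2 compares this statement with earlier reconstruction schemes. Section 3 contains the two main theorems and their proofs. Section 4 treats three examples, and section 5 discusses limitations and open questions.

## 2. State reconstruction of ultracold quantum gases

*Wave-packet tomography* recovers a state from the time-dependent density. Leonhardt and Raymer [6] solved this problem for one particle in a one-dimensional potential. The adaptation to Bose gases by del Campo, Man'ko and Marmo [7] requires switching off the interactions, as does a recent lattice protocol [8].

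*Engineered dynamics* gives access to general observables of lattice systems, through random superlattice operations [9] or through ancillas and a known Hamiltonian obeying a no-resonance condition [10].

*Phase-space microscopes* [11] are, to our knowledge, the most complete proposal for continuum gases. Yang, Weitenberg and Cooper [12] showed that their snapshots determine all $n$-body density matrices. The scheme uses matter-wave optics to encode momentum in an auxiliary degree of freedom.

For *continuously monitored systems* of finite dimension there are algebraic observability criteria, which have to be checked for each model [13, 14]. It is also known that the response to loss measures anticommutators [15, 16], an idea we use below.

Theorem 1 extends the uniqueness result of [6] to any number of interacting atoms, without a genericity assumption. Theorem 2 reaches the completeness of [12] using only atom loss and inefficient counting, in a gas whose interactions remain on and may be unknown.

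## 3. Complete characterization by scanning electron microscopy

The two proofs rest on different mechanisms. In one dimension, a difference between two states that is invisible to the beam can be cut into pieces that evolve independently, and unique continuation forces every piece to vanish. In a harmonic trap, each removed atom leaves a record of its momentum in the centre-of-mass motion, which the beam can read. Readers interested mainly in observable consequences can go from section 3.1 to section 4.

### 3.1. Detection model

We set $\hbar=m=1$ and consider single-component bosons or fermions in $d\le3$ dimensions. For $d\le2$ the gas is perpendicular to the beam. A state is a density matrix $\rho=\bigoplus_{N\le N_*}\rho_N$, with $N_*$ arbitrary but finite. We write $E_t\rho=e^{-iHt}\rho e^{iHt}$. For a bounded one-body operator $f$, define

$$
A_f\rho_N=\tfrac12\Big\{\sum_j f_j,\rho_N\Big\},\qquad J_f\rho_N=N\,{\rm Tr}_1(f_1\rho_N).\tag{1}
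$$

The map $J_f$ removes one atom. Both maps have norm at most $N_*\|f\|$ with respect to the trace norm.

A beam at transverse position $r$ has the profile $b_r(x)=e^{-|x_\perp-r|^2/2w^2}$. We abbreviate $A_r=A_{b_r}$ and $J_r=J_{b_r}$. The dissipator of [1] is then $\gamma(J_r-A_r)$, with $\gamma$ proportional to the beam current. Each lost atom is detected with a known probability $\eta>0$.

Give an ion detected at time $t$ the weight $\zeta(t)$. The mean product of the weights in one run is the trace of the solution of

$$
\partial_t\rho=-i[H,\rho]+\gamma(t)\big[-A_{r(t)}+(1-\eta+\eta\zeta(t))J_{r(t)}\big]\rho .\tag{2}
$$

The choices $\zeta=1$ and $\zeta=1-1/\eta$ turn the square bracket into $L_1=J_r-A_r$ and $L_0=-A_r$, respectively. Since $A_r=-L_0$ and $J_r=L_1-L_0$, the Dyson expansion in $\gamma(t)$ shows that arbitrarily weak pulses determine the *responses*

$$
F={\rm Tr}\big[O_nE_{t_n-t_{n-1}}\cdots O_1E_{t_1}\rho\big],\qquad O_i\in\{A_{r_i},J_{r_i}\},\tag{3}
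$$

for $0\le t_1\le\dots\le t_n$. Equal times are included by continuity.

If every $O_i$ is a $J$, then $F$ is proportional to the weak-probe coincidence rate. It equals the correlation function

$$
G^{(n)}=\big\langle\Psi^\dagger(x_1,t_1)\cdots\Psi^\dagger(x_n,t_n)\Psi(x_n,t_n)\cdots\Psi(x_1,t_1)\big\rangle
$$

integrated against $\prod_i b_{r_i}(x_i)$. Up to normalization, these are the functions measured in [3, 4].

### 3.2. Weak probing of one-dimensional gases

Consider

$$
H=\sum_j\big[-\tfrac12\partial_j^2+V(x_j)\big]+\sum_{i<j}\big[g\,\delta(x_i-x_j)+W(x_i,x_j)\big].\tag{4}
$$

Here $V$ is continuous and tends to $+\infty$ as $|x|\to\infty$, $W$ is bounded and symmetric, and $-\infty<g\le+\infty$. The spectrum is discrete.

**Theorem 1.** *For the Hamiltonian (4), the beam-averaged functions $G^{(n)}$, $n\le N_*$, at all beam positions and all times $0\le t_1\le\dots\le t_n$, distinguish any two states of finite mean energy.*

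Let $Q$ be the form domain of $H$. Call an $N$-particle operator *admissible* if

$$
R=\sum_i c_i|\psi_i\rangle\langle\psi_i|,\qquad c_i\in\mathbb R,\qquad \sum_i|c_i|\,\|\psi_i\|_Q^2<\infty,
$$

where the $\psi_i$ have the exchange symmetry of the gas. The evolution $E_t$ preserves admissibility. So does $J_r$, because $\int\|\psi(x,\cdot)\|_Q^2\,dx\le{\rm const}\,\|\psi\|_Q^2$. The theorem follows from the fact that a single detection loses no information.

**Proposition 1.** *Let $N\ge1$. If $R$ is admissible and $J_rE_tR=0$ for all $r$ and all $t\ge0$, then $R=0$.*

Indeed, take two different states and let $R$ be the nonzero block of their difference with the largest $N$. Normalization implies $N\ge1$. By the proposition, some $J_rE_tR$ is nonzero. After $N$ such steps we obtain a nonzero number, which is the difference of two beam-averaged values of $G^{(N)}$.

We now prove the proposition.

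***Removing the beam width.*** Let $R_t(X,X')$ be the kernel of $E_tR$, with $X,X'\in\mathbb R^N$. The hypothesis reads

$$
\int b_r(x)\,R_t(x,\cdot\,;x,\cdot)\,dx=0\quad\text{for all }r .
$$

The function $x\mapsto R_t(x,\cdot\,;x,\cdot)$ is integrable in trace norm, and the Fourier transform of a Gaussian has no zeros. Hence $R_t$ vanishes on $x_1=x_1'$. Exchange symmetry acts on $X$ and $X'$ separately, so

$$
R_t=0\quad\text{on every hyperplane }x_j=x_k',\qquad t\ge0.\tag{5}
$$

For bosons with $g=\infty$, multiplication by $\prod_{i<j}{\rm sgn}(x_j-x_i)$ gives fermions with the same $V$ and $W$ [17] and preserves (5). Since fermions do not feel $g$, we may assume that $g$ is finite. For the rest of the proof, $H$ acts on all of $L^2(\mathbb R^N)$, without symmetry restriction.

***Cutting the density matrix.*** Let $\mathcal Q$ consist of the kernels in $H^1(\mathbb R^{2N})$ that are square integrable with the weight $\sum_j(|V(x_j)|+|V(x_j')|)$. This space contains the admissible operators and is preserved by $E_t$. Its elements have well-defined restrictions to hyperplanes.

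**Lemma.** *Let $Y\in\mathcal Q$, and suppose that $Y_t=E_tY$ vanishes on $x_j=x_k'$ for all $t\ge0$. Let $\Theta$ be the indicator function of either side of this hyperplane. Then $\Theta Y\in\mathcal Q$ and $E_t(\Theta Y)=\Theta Y_t$ for $t\ge0$.*

*Proof.* Because the restriction vanishes, $\Theta Y_t\in\mathcal Q$ and $\nabla(\Theta Y_t)=\Theta\nabla Y_t$. For $\Phi\in C_c^\infty(\mathbb R^{2N})$, the von Neumann equation reads

$$
i\frac{d}{dt}\int\bar\Phi Y_t=\frac12\int\big(\nabla_X\bar\Phi\cdot\nabla_XY_t-\nabla_{X'}\bar\Phi\cdot\nabla_{X'}Y_t\big)+\dots,\tag{6}
$$

where the omitted potential and contact terms contain no derivatives.

Put $y=x_j-x_k'$ and replace $\Phi$ by $\Theta_\epsilon(y)\Phi$, where $\Theta_\epsilon$ is a smoothed step. The only term containing a derivative of the step is

$$
\frac12\int\Theta_\epsilon'(y)\,\bar\Phi\,(\partial_{x_j}+\partial_{x_k'})Y_t=-\frac12\int\Theta_\epsilon'(y)\,Y_t\,(\partial_{x_j}+\partial_{x_k'})\bar\Phi .
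$$

Here we used $(\partial_{x_j}+\partial_{x_k'})y=0$. This term is bounded uniformly in $t$ and $\epsilon$. As $\epsilon\to0$ it tends to an integral of $Y_t$ over $y=0$, which is zero. All other terms converge by dominated convergence.

Thus $\Theta Y_t$ satisfies the time-integrated form of (6). By density we may choose $\Phi=\varphi(X)\bar\chi(X')$ with eigenfunctions $\varphi,\chi$ of $H$. Every matrix element of $\Theta Y_t$ then evolves with its Bohr frequency, which is the claim. ∎

The cancellation works because the hyperplane is characteristic for $\Delta_X-\Delta_{X'}$. A related computation underlies the bilinear virial identities of [18].

***Interlaced configurations.*** Let $N\ge2$ and $Y=\mathbb 1[x_2<x_1'<x_1]\,R$. By (5) and two applications of the lemma,

$$
E_tY=\mathbb 1[x_2<x_1'<x_1]\,R_t .
$$

For any $v\in L^2$, the function $e^{-iHt}Yv=(E_tY)e^{-iHt}v$ therefore vanishes on $\{x_1<x_2\}$ for all $t\ge0$. Time averaging against $e^{iEt}$ shows that each energy component $\varphi$ of $Yv$ vanishes there too.

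Call an open region with a fixed ordering of the coordinates a *chamber*. If an eigenfunction $\varphi$ vanishes in one chamber, it vanishes on the wall to an adjacent one, so the contact term on that wall drops out. Across the wall, $\varphi$ then solves $-\Delta\varphi+q\varphi=0$ with $q$ locally bounded. On a connected domain, such a solution is zero if it vanishes on an open subset [19]. Proceeding from chamber to chamber gives $\varphi=0$, and hence $Y=0$.

By exchange symmetry and self-adjointness, $R_t$ thus vanishes whenever a primed coordinate lies between two unprimed ones, or conversely. In the remaining configurations, one group lies entirely to the right of the other. Put $B=\mathbb 1[x_1>x_1']\,R$. Using the lemma once more,

$$
R=B+B^\dagger,\qquad (E_tB)(X,X')=0\ \text{ unless }\ \min_jx_j>\max_kx_k' .\tag{7}
$$

For $N=1$, equation (7) follows directly from the lemma.

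Let $P_E$ be the spectral projections of $H$, and define

$$
B_\lambda=\sum_EP_{E+\lambda}BP_E=\lim_{T\to\infty}\frac1T\int_0^Te^{i\lambda t}E_tB\,dt .
$$

Each $B_\lambda$ belongs to $\mathcal Q$, has the support property (7), and satisfies $HB_\lambda=B_\lambda(H+\lambda)$. It remains to show that every $B_\lambda$ vanishes.

***Separated configurations, $N\ge2$.*** We use two facts about wave equations.

(a) *Finite propagation speed.* If $v$ is supported in $|X|\le\ell$, then $\cos(s\sqrt{2H})v$ is supported in $|X|\le\ell+|s|$. This is standard without contact terms. It carries over to (4) by approximating $\delta$ with narrow bounded potentials, which gives resolvent convergence with a uniform lower bound.

(b) *Tataru's theorem in its global form* [20]. Let $\Omega$ be open and convex, and let $q\in L^\infty_{\rm loc}(\Omega)$ be independent of $s$. Suppose that $u\in H^1_{\rm loc}$ solves $\partial_s^2u-\Delta u+qu=0$ on $(-s_0,s_0)\times\Omega$. If $u$ vanishes in a fixed neighbourhood of $X_0\in\Omega$ for all $|s|<s_0$, then it vanishes wherever $|s|+|X-X_0|<s_0$.

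Take $v\in C_c^\infty$ supported in $|X|\le\ell$, and set

$$
u(s)=B_\lambda\cos(s\sqrt{2H})\,v .
$$

Since $B_\lambda$ maps $L^2$ boundedly into $Q$, we have $u\in C^1(\mathbb R;Q)$. Moreover $\partial_s^2u+2(H-\lambda)u=0$. Inside each chamber this equation has the form required in (b).

On the ball $|X'|\le\ell+|s|$,

$$
\max_kx_k'\ \ge\ \frac1N\sum_kx_k'\ \ge\ -\frac{\ell+|s|}{\sqrt N}.
$$

Therefore (a) and (7) give

$$
u(s,X)=0\quad\text{if}\quad\min_jx_j<-\frac{\ell+|s|}{\sqrt N}.\tag{8}
$$

Fix $X$ in a chamber, and obtain $X_0$ by lowering its smallest coordinate by $D$. Both points lie in the same convex chamber, at distance $D$. By (8), $u$ vanishes within unit distance of $X_0$ for

$$
|s|<s_0=\sqrt N\,\big(D-1-\min_jx_j\big)-\ell .
$$

Since $\sqrt N>1$, we have $s_0>D$ for large $D$. By (b), $u(0)=B_\lambda v$ vanishes near $X$. Both $X$ and $v$ were arbitrary, so $B_\lambda=0$.

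***A single atom.*** This is the case treated in [6]. We give a short proof for completeness. The spectrum is simple, so $B_\lambda\ne0$ implies $B_\lambda\varphi=\beta\chi$ and $B_\lambda^\dagger\chi=\bar\beta\varphi$ for real normalized eigenfunctions $\varphi,\chi$ and some $\beta\neq0$. The kernel is square integrable and supported in $x>x'$. As $L\to\infty$, the Cauchy–Schwarz inequality gives

$$
\|\chi\|_{x<-L}=o\big(\|\varphi\|_{x<-L}\big),\qquad\|\varphi\|_{x>L}=o\big(\|\chi\|_{x>L}\big).\tag{9}
$$

Far in either tail, neither eigenfunction has zeros. Their Wronskian $\chi'\varphi-\chi\varphi'$ vanishes at infinity and has derivative $-2\lambda\chi\varphi$. Hence the modulus of the higher-energy eigenfunction, divided by that of the other, is nondecreasing outwards in both tails. This contradicts one of the relations (9). Proposition 1 and Theorem 1 are proved. ∎

### 3.3. Pulsed probing in any dimension

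The functions $G^{(n)}$ need not suffice for $d\ge2$ (section 4.2). The remaining responses (3), which contain the back action of the beam, supply the missing information. Let

$$
H=\sum_j\big(\tfrac12p_j^2+\tfrac12x_j\cdot Kx_j\big)+\mathcal W+U .\tag{10}
$$

The matrix $K\ge0$ is known and may be zero. The interaction $\mathcal W$ acts only on the relative coordinates and may include zero-range or hard-core forces. The term $U$ is any bounded number-conserving perturbation, for example a lattice, disorder or a trap of finite depth.

**Theorem 2.** *Suppose that $d\le2$, or that $d=3$ and the beam axis is not an eigenvector of $K$. For every $T>0$, the responses (3) with $t_n<T$ determine every state $\rho$, through a formula that involves neither $\mathcal W$ nor $U$. If $d=3$, $U=0$ and the beam axis is an eigenvector of $K$, the ion records do not determine the state, whatever the interaction.*

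***Accessible operations.*** For $\alpha=(k,a)\in\mathbb R^{2d}$, define

$$
z(\alpha)=k\cdot x+a\cdot p,\qquad Z(\alpha)=\sum_jz_j(\alpha),\qquad\mathcal D(\alpha)\rho=e^{iZ(\alpha)/2}\rho\,e^{iZ(\alpha)/2}.
$$

Both exponents have the same sign. The map $\mathcal D(\alpha)$ preserves the trace norm. The Weyl phases on its two sides cancel, so $\mathcal D(\alpha)\mathcal D(\alpha')=\mathcal D(\alpha+\alpha')$.

Expression (3) is linear and strongly continuous in each $O_i$, and it allows equal times. The data therefore determine it when each $O_i$ is a polynomial in the $A_r$ and $J_r$, or a strong limit of such polynomials.

Call $v=(k,0)$ *transverse* if $k$ is perpendicular to the beam. The bounded functions

$$
f_L(x)=\frac{\int_{|r|<L}(k\cdot r)\,b_r(x)\,dr}{\int b_r(0)\,dr}
$$

converge pointwise to $k\cdot x$. Each $\exp(iA_{f_L})$ is a norm-convergent power series, and these maps converge strongly to $\mathcal D(v)$. Replacing $k\cdot r$ by $1$ similarly gives $J_{\mathbb 1}$. We may thus insert $\mathcal D(v)$ and $J_{\mathbb 1}$ in (3). These insertions are operations on the data, and no displacement is applied to the gas.

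***Centre-of-mass motion.*** First let $U=0$. The centre of mass separates from the relative motion (Kohn's theorem [21]). In every number sector this gives

$$
\mathcal D(\alpha)E_t=E_t\,\mathcal D(e^{tM}\alpha),\qquad M(k,a)=(-Ka,k).\tag{11}
$$

Fix $\delta>0$, and consider the span of the vectors $e^{sM}v$ with $0<s<\delta$ and $v$ transverse. Differentiating at $s=0$ shows that it contains $(k,0)$, $(0,k)$, $(Kk,0)$ and $(0,Kk)$ for every $k$ perpendicular to the beam. Under the hypothesis of the theorem, these vectors span $\mathbb R^{2d}$.

Every $\alpha$ can therefore be written as $\sum_{i=1}^{2d}e^{s_iM}v_i$, with ordered times $s_i\in(0,\delta)$ and transverse $v_i$. By (11),

$$
\mathcal B_\delta(\alpha):=E_{\delta-s_{2d}}\mathcal D(v_{2d})\cdots E_{s_2-s_1}\mathcal D(v_1)E_{s_1}=E_\delta\,\mathcal D(\alpha).\tag{12}
$$

***Recoil of a detected atom.*** The operator $e^{iZ(\alpha)/2}$ is a product over the atoms. In $\mathcal D(-\alpha)J_f\mathcal D(\alpha)$, the factors belonging to the surviving atoms cancel. Cyclicity of the partial trace over the removed atom then gives

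$$
\mathcal D(-\alpha)\,J_f\,\mathcal D(\alpha)=J_{\,e^{iz(\alpha)/2}f\,e^{iz(\alpha)/2}}.\tag{13}
$$

Combining (11)–(13), we obtain

$$
\mathcal T_\delta(\alpha):=\mathcal B_\delta(-\alpha)\,J_{\mathbb 1}\,\mathcal B_\delta(e^{\delta M}\alpha)=E_\delta\,J_{e^{iz(\alpha)}}\,E_\delta .
$$

Let $\rho^{(n)}=\sum_{N\ge n}\frac{N!}{(N-n)!}{\rm Tr}_{n+1,\dots,N}\,\rho_N$ be the $n$-body density matrix. Strong continuity of $E_t$ yields the inversion formula

$$
{\rm Tr}\Big[\rho^{(n)}\bigotimes_{i=1}^ne^{iz(\alpha_i)}\Big]=\lim_{\delta\to0}{\rm Tr}\big[\mathcal T_\delta(\alpha_n)\cdots\mathcal T_\delta(\alpha_1)\rho\big].\tag{14}
$$

For $U\ne0$, define $\mathcal B_\delta$ and $\mathcal T_\delta$ by the same sequences. Duhamel's formula shows that $U$ changes each $E_t$ by at most $2\|U\|t$ in norm. The whole sequence lasts $2n\delta$, and all the $\mathcal D$ are isometries. The trace on the right of (14) thus changes by at most $4n\delta\|U\|N_*^n$, and (14) remains valid.

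The right side of (14) is determined by the data. The left side is the Weyl characteristic function of $\rho^{(n)}$, which determines that operator. Starting from $\rho^{(N_*)}=N_*!\,\rho_{N_*}$, we recover all $\rho_N$ in descending order.

***Necessity of the tilt.*** Suppose that $U=0$ and the beam direction $e$ is an eigenvector of $K$. The plane spanned by $(e,0)$ and $(0,e)$ is then invariant under $M$. For $\alpha$ in this plane, the ordinary displacement $\rho\mapsto e^{iZ(\alpha)}\rho e^{-iZ(\alpha)}$ commutes with $A_r$ and $J_r$. Commuting it through $E_t$ produces another displacement in the same plane. It therefore drops out of the trace in (2), and clouds shifted along the beam give identical records. ∎

### 3.4. Measurement time

Each response can be estimated with finite doses $\theta=\int\gamma\,dt$. We treat the pulses as instantaneous, so that by (2) they act as $e^{\theta L_0}$ or $e^{\theta L_1}$.

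**Proposition 2.** *For every $\kappa>0$, a normalized response $F/N_*^n$ can be estimated with root-mean-square error $\varepsilon<1$ from $c\,\varepsilon^{-2-\kappa}$ runs, where $c$ depends only on $n$, $\eta$ and $\kappa$.*

*Proof.* Fix an integer $p\ge2n/\kappa$, and let $\xi=2\theta N_*\le\min(1/2,\eta/p)$. For $L=L_0,L_1$ we have $\|\theta L\|\le\xi$. Since $L$ generates a contraction semigroup, $\|1-e^{\theta L}\|\le\xi$ as well. The logarithmic series gives

$$
\Big\|L+\frac1\theta\sum_{l=1}^p\frac{(1-e^{\theta L})^l}{l}\Big\|\le2N_*\xi^p .
$$

Each $O_i/N_*$ is thus approximated within $4\xi^p$ by a linear combination of pulses with doses at most $p\theta$. The absolute values of the coefficients sum to $\Lambda_i\le2^{p+3}/\xi$.

For each $i$, draw one term with probability proportional to the absolute value of its coefficient. Record $\pm\Lambda_i\zeta^{n_{\rm ion}}$, with the sign of the coefficient, and multiply the $n$ results. The bias of this estimator is at most $(1+4\xi^p)^n-1$.

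Whatever happened before, the count $n_{\rm ion}$ in a pulse is dominated by a Poisson variable of mean $\eta p\xi/2$. Since $|\zeta|\le1/\eta$, the conditional mean of $\zeta^{2n_{\rm ion}}$ is at most $e^{p\xi/2\eta}<2$. The variance is therefore at most $\prod_i2\Lambda_i^2$. Choosing $\xi\propto\varepsilon^{1/p}$ proves the claim. ∎

## 4. Applications

The first two examples use the back action of a pulsed beam. The third concerns weak probing of a strongly correlated gas.

### 4.1. First-order coherence from the centre-of-mass recoil

Let $d=1$, $K=\omega^2$, $U=0$ and $t_0=\pi/2\omega$. Equation (11) gives

$$
E_{t_0}\mathcal D(-\omega a,0)=\mathcal D(0,a)E_{t_0},\qquad\mathcal D(-\omega a,0)E_{t_0}=E_{t_0}\mathcal D(0,-a).
$$

With $\mathcal D(k,0)=e^{ikA_x}$, equation (13) then becomes

$$
\int b_r(x)\big\langle\Psi^\dagger(x-\tfrac a2)\Psi(x+\tfrac a2)\big\rangle_{t_0}dx={\rm Tr}\big[e^{-i\omega aA_x}E_{t_0}J_rE_{t_0}e^{-i\omega aA_x}\rho\big].\tag{15}
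$$

The coherence follows from ion counts at three times, a quarter period apart. The identity is exact at every interaction strength and needs no short-time limit.

Expanding in $a$ gives the local momentum moments of the Wigner function $f_W$, provided the moments involved are finite:

$$
\iint b_r(x)\,p^l f_W(x,p,t_0)\,dx\,dp=(-\omega)^l\sum_{j=0}^l\binom lj{\rm Tr}\big[A_x^{\,l-j}E_{t_0}J_rE_{t_0}A_x^{\,j}\rho\big].\tag{16}
$$

Second-order responses thus give the current, and third-order responses give the kinetic energy density. Individual terms in (16) can exceed their sum by a factor of order $N^l$, so small samples are the natural place for a test.

### 4.2. Circulation of a vortex

Consider ideal condensates in the stationary orbitals $\varphi_\pm\propto(x\pm iy)e^{-\omega(x^2+y^2)/2}$ of an isotropic two-dimensional trap. For both signs and all times,

$$
G^{(n)}=\frac{N!}{(N-n)!}\prod_{i=1}^n|\varphi_+(x_i,y_i)|^2 .
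$$

No weak-probe correlation function reveals the sense of rotation, so Theorem 1 does not extend to $d=2$. The derivation of (16), however, applies along any axis in the plane. For $l=1$ it returns the two opposite currents. Sequences of two pulses therefore distinguish the states.

### 4.3. Temporal antibunching in the Tonks–Girardeau gas

Santra and Ott point out that the temporal pair correlation of strongly interacting bosons is not given by the corresponding fermionic one. In [4] it was computed numerically at finite coupling. For $g=\infty$ and $W=0$ it can be found exactly.

Under the Bose–Fermi mapping [17], removing a boson at $x$ removes a fermion and multiplies each remaining orbital by $\sigma_x(y)={\rm sgn}(y-x)$. This sign also governs the theory of atom losses in [22].

Let the orbitals $\varphi_i$ of $h=p^2/2+V$ be occupied independently with probabilities $\nu_i$, as in a grand canonical state. By Wick's theorem, fermionic removal at $x$ leaves the unnormalized one-body density matrix

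$$
\frac12\sum_{i,l}\nu_i\nu_l|\chi_{il}\rangle\langle\chi_{il}|,\qquad\chi_{il}=\varphi_i(x)\varphi_l-\varphi_l(x)\varphi_i .
$$

Applying the sign and evolving for a time $\tau$, we find in any trap

$$
G^{(2)}(x,0;y,\tau)=\frac12\sum_{i,l}\nu_i\nu_l\,\big|(e^{-ih\tau}\sigma_x\chi_{il})(y)\big|^2 .\tag{17}
$$

For the uniform gas of density $n_0$, we use plane waves with an even occupation function $\nu(k)$ and set $x=y=0$. Completing the square in the free propagator gives

$$
\int\frac{e^{iy^2/2\tau}}{\sqrt{2\pi i\tau}}\,{\rm sgn}(y)\,e^{iky}\,dy=-\sqrt{2/i}\;e^{-ik^2\tau/2}\,(C+iS)\big(k\sqrt{\tau/\pi}\big),
$$

where $(C+iS)(u)=\int_0^ue^{i\pi s^2/2}ds$ defines the Fresnel integrals. This amplitude is odd in $k$, so the cross terms in (17) vanish. Hence

$$
g^{(2)}(\tau)=\frac{G^{(2)}}{n_0^2}=\frac1{\pi n_0}\int\nu(k)\,(C^2+S^2)\big(k\sqrt{\tau/\pi}\big)\,dk .\tag{18}
$$

At short times, $g^{(2)}(\tau)\simeq4\bar E\tau/\pi$, where $\bar E$ is the energy per atom. The initial slope therefore measures the energy at any temperature.

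At zero temperature, put $u=\sqrt{2E_F\tau/\pi}$ with $E_F=\pi^2n_0^2/2$. Equation (18) becomes $g^{(2)}=\frac2u\int_0^u(C^2+S^2)\,ds$. Differentiation verifies the closed form

$$
g^{(2)}(\tau)=2\big[C(u)^2+S(u)^2\big]+\frac4{\pi u}\big[S(u)\cos E_F\tau-C(u)\sin E_F\tau\big].\tag{19}
$$

Ideal fermions have instead $g^{(2)}=1-[C(u)^2+S(u)^2]/u^2$. The standard expansions of $C$ and $S$ give the following leading terms.

| | $g^{(2)}$ for $E_F\tau\ll1$ | $1-g^{(2)}$ for $E_F\tau\gg1$ |
|---|---|---|
| Tonks–Girardeau gas | $4E_F\tau/(3\pi)$ | $1/(\pi E_F\tau)$ |
| ideal Fermi gas | $4(E_F\tau)^2/45$ | $\pi/(4E_F\tau)$ |

The two gases have identical snapshot statistics. In the time domain, the bosonic correlation hole fills linearly rather than quadratically, and its tail is smaller by the factor $4/\pi^2$.

## 5. Conclusions and future perspectives

The ion signal of an electron microscope is a complete description of the gas. Compared with earlier reconstruction schemes, (i) the trap and the interactions stay on, and no auxiliary degree of freedom is needed. (ii) In one dimension, the correlation functions defined in [1] already suffice, from attractive coupling to the Tonks–Girardeau limit. (iii) With a pulsed beam, the inversion requires no knowledge of the interactions and no simulation of the many-body dynamics.

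Both theorems concern exact statistics in a model without secondary collisions or detector dead time. Theorem 1 assumes a known Hamiltonian and uses all orders and all times. Formula (14) is ill-conditioned, because the vectors $v_i$ grow as $\delta\to0$. Proposition 2 bounds the cost of individual responses, and we make no claim that full reconstruction is efficient.

The low-order relations (16) and (18) are the most accessible experimentally. On the theoretical side, a stability estimate for Theorem 1 is open. So is its extension to mixtures, where the symmetry argument leading to (5) no longer applies.
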